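\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\HS}{\mathrm{HS}}
\allowdisplaybreaks

\title[Cores of Plancherel random partitions]{Cores of Plancherel random partitions: exact formulas and the dimensions of the blocks of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rostam found the limit law of the size of the $p$-core of a random partition under the Poissonized Plancherel measure, and left open the case of partitions of a fixed size $n$. We settle this case through a much finer result, an asymptotic formula for the dimension of a single $p$-block of the symmetric group $S_n$. Its relative error tends to zero whenever the core has $o(n/\log n)$ boxes. For instance, the principal block has dimension asymptotic to $2^{1-p}p^{(p+1)/2}\,n!\,n^{-(p-1)/4}$. For every core that fits strictly inside the Vershik--Kerov--Logan--Shepp shape, the formula gives the dimension up to a power of $n$, in terms of an explicit rate function. The proof starts from an exact formula for the Fourier transform of the hook lengths, obtained by the interpolation method of Han and Xiong, and uses the periodic Toda equation.
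\end{abstract}
\maketitle

\section{Introduction}
Let $f_\la$ be the number of standard Young tableaux of shape $\la$. The Plancherel measure $\PP_n(\la)=f_\la^2/n!$ on the partitions of $n$ describes how the complex group algebra of $S_n$ splits into matrix algebras. Its limit shape \cite{LS,VK} and its local statistics \cite{BOO,Joh} are well understood. In characteristic $p$ the group algebra splits into blocks, and much less is known about their sizes.

The subject of this paper is the dimension of these blocks. Removing rim hooks of length $p$ from $\la$ for as long as possible leaves its $p$-core, $\core(\la)$. By the theorem of Brauer and Robinson, the blocks of $S_n$ are indexed by the $p$-cores $\kappa$ with $|\kappa|\le n$ and $|\kappa|\equiv n\pmod p$; see \cite{JK}. The block $B_n(\kappa)$ has dimension
\begin{equation}\label{eq:dim}
\dim B_n(\kappa)=\sum_{|\la|=n,\ \core(\la)=\kappa}f_\la^2=n!\;\PP_n\bigl(\core(\la)=\kappa\bigr).
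\end{equation}
We fix an integer $p\ge2$, not necessarily prime, and take \eqref{eq:dim} as the definition. For general $p$ it gives the dimensions of the blocks of the Hecke algebra at a primitive $p$-th root of unity \cite[Chapter~5]{Mat}.

\subsection{Cores under the uniform measure.}
For a uniformly random partition of $n$, the ratio $|\core(\la)|/\sqrt n$ converges in law to a Gamma variable of shape $(p-1)/2$. This is due to Lulov and Pittel \cite{LP}; see also Ayyer and Sinha \cite{AS}. The number of partitions with a given core has a product generating function, and the proofs rest on this fact. The weighted count \eqref{eq:dim} requires other tools.

\subsection{Cores under the Poissonized Plancherel measure.}
Let $N_r(\la)$ be the number of boxes of $\la$ whose content is congruent to $r$ modulo $p$. The \emph{charge} of $\la$ is the vector
$$
\nu(\la)=\bigl(N_r(\la)-N_{r+1}(\la)\bigr)_{r\in\ZZ/p\ZZ}\ \in\ \HH:=\Bigl\{y\in\RR^{\ZZ/p\ZZ}:\sum_ry_r=0\Bigr\}.
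$$
Two partitions have the same core if and only if they have the same charge. Let $\PP^\theta$ be the Plancherel measure with a Poisson number of boxes, of mean $\theta^2$. Rostam \cite{Ros} proved that $\nu(\la)/\sqrt\theta$ is asymptotically Gaussian under $\PP^\theta$. He deduced that $|\core(\la)|/\theta$ converges to a sum of $p-1$ independent Gamma variables. In his introduction he expects the same limit under $\PP_n$, and he also raises the question of the shape of the core.

The usual de-Poissonization by monotonicity is not available here, because the size of the core is not monotone in $\la$. Moreover, a central limit theorem says nothing about the single probability in \eqref{eq:dim}.

\subsection{Main results.}
We write $\EE_n$ and $\EE^\theta$ for the expectations under $\PP_n$ and $\PP^\theta$. Our starting point is the method of Han and Xiong \cite{HX}. Hook lengths are integers, so any function of a hook length can be interpolated at the nodes $j^2$, and the Okada--Panova formula then gives its Plancherel average exactly. They apply this to the indicator of one hook length. We apply it to $h\mapsto\cos(\varphi h)$, for all frequencies $\varphi$. The frequencies $2\pi j/p$ give the following formula.

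\begin{mainthm}[Exact formula]\label{mth:exact}
Put $\sigma_m=\sum_{j=1}^{p-1}\bigl(2\sin\frac{\pi j}p\bigr)^{2m}$. For all $n\ge1$ and $p\ge2$,
$$
\EE_n|\core(\la)|=\frac12\sum_{m=1}^n\frac{(-1)^m}{m!}\binom nm\left[\binom{2m}m\sigma_{m-1}-\binom{2m-2}{m-1}\sigma_m\right].
$$
\end{mainthm}

The remaining frequencies are what allow us to pass from $\PP^\theta$ to $\PP_n$. To state the result, let $\zeta=e^{2\pi i/p}$, and for $\xi,y\in\HH$ put
\begin{gather*}
D_k(\xi)=p^{-k}\sum_{\substack{A\subset\ZZ/p\ZZ\\|A|=k}}\ \prod_{\{r,r'\}\subset A}|\zeta^r-\zeta^{r'}|^2\ \prod_{r\in A}e^{\xi_r},\qquad
c_k=\frac8\pi\sin^2\frac{\pi}{2p}\,\sin\frac{\pi k}p,\\
\Lambda(\xi)=\sum_{k=1}^{p-1}c_k\log D_k(\xi),\qquad
I(y)=\sup_{\xi\in\HH}\bigl(\langle\xi,y\rangle-\Lambda(\xi)\bigr).
\end{gather*}
Write $y(A)=\sum_{r\in A}y_r$, and let $\Pi$ be the open polytope
$$
\Pi=\Bigl\{y\in\HH:\ y(A)<\frac2\pi\sin\frac{\pi|A|}p\ \text{ whenever }0<|A|<p\Bigr\}.
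$$
The condition $\nu(\kappa)/\sqrt n\in\Pi$ says that the diagram of $\kappa$, scaled by $1/\sqrt n$, fits strictly inside the limit shape (Section~\ref{ssec:maya}).

\begin{mainthm}[Dimensions of the blocks]\label{mth:main}
Let $n\to\infty$, let $\kappa$ be a $p$-core with $|\kappa|\equiv n\pmod p$, and put $y=\nu(\kappa)/\sqrt n$.

\textup{(a)} Uniformly for $y$ in any compact subset of $\Pi$,
\begin{equation}\label{eq:main}
\dim B_n(\kappa)=\frac{p^{(p+1)/2}}{2^{p-1}}\,\frac{n!}{n^{(p-1)/4}}\,
\exp\Bigl(-\sqrt n\,I(y)+O\Bigl(\frac{|\kappa|\log n}n\Bigr)+o(1)\Bigr).
\end{equation}

\textup{(b)} If $y$ converges to a point outside the closure of $\Pi$, then $n^{-1/2}\log\bigl(\dim B_n(\kappa)/n!\bigr)\to-\infty$.
\end{mainthm}

Thus \eqref{eq:main} is an asymptotic equivalence for every core with $o(n/\log n)$ boxes, while a typical core has only about $\sqrt n$ boxes. With $\hat y_j=\sum_ry_r\zeta^{jr}$, we have
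\begin{equation}\label{eq:Iquad}
I(y)=\frac\pi8\sum_{j=1}^{p-1}\frac{|\hat y_j|^2}{\sin(\pi j/p)}+O(|y|^4).
\end{equation}
So the formula is purely Gaussian when $|\kappa|=o(n^{3/4})$. For $p=2$ the core is a staircase $(k,k-1,\dots,1)$, and with $t=\pi\lceil k/2\rceil/(2\sqrt n)<1$ one finds
$$
I(y)=\frac2\pi\bigl((1+t)\log(1+t)+(1-t)\log(1-t)\bigr).
$$
There are only $e^{O(\sqrt n)}$ partitions of $n$. Hence the blocks in (a) contain a character of degree $\sqrt{n!}\,e^{-O(\sqrt n)}$, and the blocks in (b) do not.

Summing \eqref{eq:main} answers Rostam's questions on the size and the shape of the core. Let $\omega_\kappa$ denote the profile of $\kappa$ in the Russian convention.

\begin{mainthm}[The core of a Plancherel random partition]\label{mth:core}
Let $\la$ have law $\PP_n$, and let $n\to\infty$.

\textup{(a)} The vector $n^{-1/4}\nu(\la)$ converges in law, with all moments, to the centered Gaussian vector $G\in\HH$ with covariance $\EE[G_rG_{r'}]=\frac4{\pi p^2}\sum_{j=1}^{p-1}\zeta^{j(r-r')}\sin\frac{\pi j}p$.

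\textup{(b)} With independent standard normal variables $Z_j$,
$$
\frac{|\core(\la)|}{\sqrt n}\longrightarrow\frac2\pi\sum_{j=1}^{p-1}Z_j^2\sin\frac{\pi j}p
$$
in law and with all moments. In particular $\EE_n|\core(\la)|\sim\frac2\pi\cot\frac\pi{2p}\,\sqrt n$ and $\Var|\core(\la)|\sim4pn/\pi^2$.

\textup{(c)} The function $u\mapsto n^{-1/4}\omega_{\core(\la)}(n^{1/4}u)$ converges in law, in the uniform norm, to $u\mapsto\sum_r|G_r-u/p|$.
\end{mainthm}

The proof of Theorem~\ref{mth:main} goes through the generating function $F(\theta,\xi)=\EE^\theta e^{\langle\xi,\nu(\la)\rangle}$. As in \cite{HX}, an equation fixes the form of the asymptotics, and the connection constant is evaluated by a separate argument. The function $F$ is the Plancherel partition function with a periodic potential. Nekrasov and Okounkov \cite{NO} studied it for potentials of order $\theta$, which deform the limit shape; our potentials are bounded. It is known that such sums satisfy the Toda equation \cite{Ok,OS,NO}. Large-time asymptotics for the radial Toda equations appear in \cite{ILT} for $p=2$ and in \cite{GIKMO} for $p=3$; see \cite{GGH} for general $p$. We need estimates that are uniform in $\xi$, and we prove them directly. To our knowledge, Theorem~\ref{mth:main} is new even for the principal $2$-block.

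\subsection{Organization.}
Section~\ref{sec:prelim} collects the facts on cores, on the discrete Bessel kernel and on $\Lambda$. Section~\ref{sec:exact} contains the exact formulas and the proof of Theorem~\ref{mth:exact}. Section~\ref{sec:toda} gives the form of the asymptotics of $F$, and Section~\ref{sec:const} evaluates the connection constant. Theorems~\ref{mth:main} and~\ref{mth:core} are proved in Section~\ref{sec:llt}. Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Throughout, constants may depend on $p$ and on the bounded set in which $\xi$ varies. Vectors indexed by $\ZZ/p\ZZ$ are also regarded as periodic functions on $\ZZ$.

\subsection{Maya sets and cores.}\label{ssec:maya}
The box $\square$ in row $i$ and column $j$ has content $c_\square=j-i$, and $h_\square$ is its hook length. Let $d_\la(x)$ be the number of boxes of content $x$. Put
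$$
S(\la)=\{\la_i-i:i\ge1\},\qquad a_\la(x)=\mathbf 1_{\{x\in S(\la)\}}-\mathbf 1_{\{x<0\}}.
$$
Adding a box of content $x$ moves an element of $S(\la)$ from $x-1$ to $x$. Hence $a_\la(x)=d_\la(x)-d_\la(x+1)$, and
\begin{equation}\label{eq:a}
\sum_xx\,a_\la(x)=|\la|,\qquad\sum_{x\equiv r}a_\la(x)=\nu_r(\la),\qquad\sum_x|a_\la(x)|=2d_\la(0)\le2\sqrt{|\la|}.
\end{equation}

We use the following standard facts \cite[Section~2.7]{JK}, \cite{GKS}. The boxes of hook length $h$ correspond to the $x\in S(\la)$ with $x-h\notin S(\la)$. The difference $|\la|-|\core(\la)|$ is $p$ times the number of boxes whose hook length is divisible by $p$. The charge is a bijection from the $p$-cores onto $\HH\cap\ZZ^p$. The core $\kappa$ of charge $\nu$ satisfies
\begin{equation}\label{eq:size}
S(\kappa)=\{r+pk:\ 0\le r<p,\ k<\nu_r\},\qquad|\kappa|=\frac p2|\nu|^2+\sum_{r=0}^{p-1}r\nu_r.
\end{equation}
At an integer $x$, the profile $\omega_\kappa(x)=|x|+2d_\kappa(x)$ counts the elements of $S(\kappa)$ in $[x,\infty)$ together with the non-elements in $(-\infty,x)$. By \eqref{eq:size},
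\begin{equation}\label{eq:profile}
\omega_\kappa(x)=\sum_r|\nu_r-x/p|+O(1)=\max_A\bigl(2\nu(A)+(1-2|A|/p)\,x\bigr)+O(1).
\end{equation}
The tangent of slope $1-2\rho$ to the limit shape has intercept $\frac4\pi\sin\pi\rho$. This explains the geometric meaning of $\Pi$.

For real $\varphi$, let
$$
Y_\la(\varphi)=\sum_xa_\la(x)e^{i\varphi x}=(1-e^{-i\varphi})\sum_{\square\in\la}e^{i\varphi c_\square}.
$$
The next identity is classical; compare \cite[Proposition~5.8]{Nak}.

\begin{lem}\label{lem:hook}
We have $|Y_\la(\varphi)|^2=2\sum_{\square\in\la}\bigl(\cos\varphi c_\square-\cos\varphi h_\square\bigr)$.
\end{lem}

\begin{proof}
Drop the index $\la$. The number of boxes of hook length $h\ge1$ is
$$
\sum_x\bigl(a(x)+\mathbf 1_{\{x<0\}}\bigr)\bigl(\mathbf 1_{\{x\ge h\}}-a(x-h)\bigr)=d(h)+d(-h)-\sum_xa(x)a(x-h).
$$
Multiply by $2\cos\varphi h$, sum over $h\ge1$, and use $\sum_xa(x)^2=2d(0)$.
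\end{proof}

\subsection{The discrete Bessel kernel.}
The Poissonized measure is $\PP^\theta(\la)=e^{-\theta^2}\theta^{2|\la|}(f_\la/|\la|!)^2$. Put $\rho(u)=\frac1\pi\arccos\frac u2$ for $|u|\le2$, with $\rho(u)=0$ for $u>2$ and $\rho(u)=1$ for $u<-2$. Let
$$
\mathsf S_\rho(x,x')=\frac{\sin\pi\rho(x-x')}{\pi(x-x')},\qquad\mathsf S_\rho(x,x)=\rho .
$$

\begin{lem}[{\cite[Theorem~2 and Sections~2--3]{BOO}, \cite{Joh}}]\label{lem:BOO}
The kernel $K(x,x')=\sum_{m\ge1}J_{x+m}(2\theta)J_{x'+m}(2\theta)$ is an orthogonal projection on $\ell^2(\ZZ)$, and $\PP^\theta(X\subset S(\la))=\det(K(x,x'))_{x,x'\in X}$ for every finite set $X$. If $\theta\to\infty$ and $x/\theta\to u\ne\pm2$, then $K(x+i,x+j)\to\mathsf S_{\rho(u)}(i,j)$ for fixed $i,j$.
\end{lem}

Since $1-K(x,x)=K(-x-1,-x-1)$ and $|J_m(2\theta)|\le\theta^m/m!$ for $m\geq0$, we have
\begin{equation}\label{eq:tails}
\sum_{x\ge3\theta}K(x,x)+\sum_{x\le-3\theta}\bigl(1-K(x,x)\bigr)\longrightarrow0\qquad(\theta\to\infty).
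\end{equation}

Let $g:\ZZ\to\mathbb C$ be such that $g$ and $1/g$ are bounded, and put $\Psi_g(\la)=\prod_xg(x)^{a_\la(x)}$. Let $g_M$ equal $g$ on a finite interval and $1$ elsewhere, where the intervals increase to $\ZZ$ as $M\to\infty$. Lemma~\ref{lem:BOO} and dominated convergence, using \eqref{eq:a}, give
\begin{equation}\label{eq:trunc}
\EE^\theta\Psi_{g_M}=\frac{\det(1+(g_M-1)K)}{\prod_{x<0}g_M(x)},\qquad\EE^\theta\Psi_{g_M}\longrightarrow\EE^\theta\Psi_g .
\end{equation}
For $g(x)=e^{\xi_x}$ we have $\EE^\theta\Psi_g=F(\theta,\xi)$. By \eqref{eq:a}, $\langle\xi,\nu(\la)\rangle\le2|\xi|\sqrt{|\la|}\le|\xi|(\theta+|\la|/\theta)$. Since $|\la|$ is Poisson, it follows that
\begin{equation}\label{eq:apriori}
F(\theta,\xi)\le e^{C\theta}\qquad(\theta\ge1).
\end{equation}

\subsection{The rate function.}
By the Cauchy--Binet and Vandermonde formulas, $D_k(\xi)$ is the determinant of the multiplication by $e^\xi$ on $\mathbb C^{\ZZ/p\ZZ}$, compressed to the span of any $k$ consecutive characters $r\mapsto\zeta^{jr}$. In particular $D_k(0)=1$, and $D_0=D_p=1$ on $\HH$. Gradients, Hessians and their determinants are taken in the Euclidean space $\HH$.

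\begin{lem}\label{lem:Lambda}
\textup{(a)} The function $\Lambda$ is even, and its Hessian $\Lambda''$ is positive definite. The matrix $\Lambda''(0)$ is the covariance matrix in Theorem~\ref{mth:core}\textup{(a)}. Its eigenvalues are $\frac4{\pi p}\sin\frac{\pi j}p$ for $0<j<p$, and its determinant is $p\,(2/\pi p)^{p-1}$.

\textup{(b)} For each $y\in\Pi$ there is a unique $\xi(y)\in\HH$ with $\nabla\Lambda(\xi(y))=y$. It depends smoothly on $y$, we have $\xi(0)=0$, and \eqref{eq:Iquad} holds. Outside the closure of $\Pi$ we have $I=+\infty$.
\end{lem}

\begin{proof}
Put $\Gamma(j,k)=\min(j,k)-jk/p$. Then
\begin{equation}\label{eq:green}
\sum_{k=1}^{p-1}c_k\Gamma(j,k)=\frac2\pi\sin\frac{\pi j}p\qquad(0\le j\le p),
\end{equation}
because both sides vanish at $j=0$ and $j=p$ and have second difference $-c_j$.

(a) Jacobi's formula for complementary minors gives $D_k(-\xi)=D_{p-k}(\xi)$, so $\Lambda$ is even. Each $\log D_k$ is a logarithmic Laplace transform, hence convex, and the Hessian of $\log D_1$ is positive definite on $\HH$. Let $P$ be the projection onto $k$ consecutive characters. Up to $O(|\xi|^3)$,
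$$
\log D_k(\xi)=\frac12\|(1-P)\xi P\|_{\HS}^2=\frac1{2p^2}\sum_{j=1}^{p-1}|\hat\xi_j|^2\min(j,p-j,k,p-k).
$$
The minimum equals $\Gamma(j,k)+\Gamma(p-j,k)$. By \eqref{eq:green}, the quadratic part of $\Lambda$ is therefore $\frac2{\pi p^2}\sum_j|\hat\xi_j|^2\sin\frac{\pi j}p$. The determinant follows from $\prod_{j=1}^{p-1}2\sin\frac{\pi j}p=p$.

(b) Write $\xi=\sum_{j=1}^{p-1}\delta_j(\mathbf 1_{A_j}-j/p)$, where $\delta_j\ge0$ and the sets $A_j$ are nested with $|A_j|=j$. All the weights in $D_k$ are positive. So $\log D_k(\xi)$ differs by $O(1)$, uniformly on $\HH$, from the sum of the $k$ largest coordinates of $\xi$, which is $\sum_j\delta_j\Gamma(j,k)$. By \eqref{eq:green},
$$
\langle\xi,y\rangle-\Lambda(\xi)=\sum_j\delta_j\Bigl(y(A_j)-\frac2\pi\sin\frac{\pi j}p\Bigr)+O(1).
$$
This is unbounded above when $y\notin\overline\Pi$, and it tends to $-\infty$ as $|\xi|\to\infty$ when $y\in\Pi$. The remaining claims follow from (a) and the inverse function theorem.
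\end{proof}

\section{Exact formulas under the Plancherel measure}\label{sec:exact}

\subsection{The Fourier transform of the hook lengths.}
For $r\ge0$ let $P_r(x)=\prod_{j=1}^r(x-j^2)$ and $Q_r(x)=\prod_{j=0}^{r-1}(x-j^2)$.

\begin{lem}[Okada--Panova \cite{Pan}; Fujii--Kanno--Moriyama--Okada \cite{FKMO}]\label{lem:OP}
For all $n,r\ge0$,
$$
\EE_n\sum_\square P_r(h_\square^2)=A_r\binom n{r+1},\qquad\EE_n\sum_\square Q_r(c_\square^2)=\frac{(2r)!}{(r+1)!}\binom n{r+1},
$$
where $A_r=\dfrac{(2r)!\,(2r+1)!}{r!\,(r+1)!^2}$.
\end{lem}

\begin{thm}\label{thm:fourier}
Let $\varphi$ be real and $s=4\sin^2(\varphi/2)$. For every $n\ge0$,
\begin{align}
\EE_n\sum_\square e^{i\varphi c_\square}&=\sum_{m=1}^n\frac{(-s)^{m-1}}{m!}\binom nm,\label{eq:cont}\\
\EE_n\sum_\square\cos\varphi h_\square&=\frac12\sum_{m=1}^n\frac{(-s)^{m-1}}{m!}\binom nm\left[\binom{2m}m-s\binom{2m-2}{m-1}\right].\label{eq:hooks}
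\end{align}
\end{thm}

\begin{proof}
For every integer $k$, the hypergeometric form of the Chebyshev polynomial reads
$$
\cos\varphi k=\sum_{r\ge0}\frac{(-s)^r}{(2r)!}\,Q_r(k^2).
$$
This terminating sum is the Newton interpolation series at the nodes $0^2,1^2,2^2,\dots$. Take $k=c_\square$ and apply Lemma~\ref{lem:OP}. This gives \eqref{eq:cont}, since the imaginary part vanishes by conjugation of partitions. Next take $k=h_\square$, and use $Q_0=P_0$ and $Q_r=P_r+r^2P_{r-1}$ for $r\ge1$. We get
$$
\EE_n\sum_\square\cos\varphi h_\square=\sum_{m\ge1}\binom nmA_{m-1}\left[\frac{(-s)^{m-1}}{(2m-2)!}+\frac{m^2(-s)^m}{(2m)!}\right].
$$
Finally, $\frac{A_{m-1}}{(2m-2)!}=\frac1{2\,m!}\binom{2m}m$ and $\frac{m^2A_{m-1}}{(2m)!}=\frac1{2\,m!}\binom{2m-2}{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth:exact}]
The sum $\sum_{j=0}^{p-1}\cos(2\pi jh/p)$ equals $p$ if $p$ divides $h$, and $0$ otherwise. Hence
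$$
|\core(\la)|=-\sum_{j=1}^{p-1}\sum_{\square\in\la}\cos\frac{2\pi jh_\square}p ,
$$
and it remains to apply \eqref{eq:hooks}.
\end{proof}

For example, when $p=2$ and $n=3$ the formula gives $3-6+\frac{16}3=\frac73$. This is correct, since the core has size $1$ with probability $\frac13$ and size $3$ with probability $\frac23$.

\subsection{An integral representation.}
For a bounded function $\gamma$ on $\ZZ$, put
$$
\mathcal N(\gamma)=\frac12\sum_{x,x'}|\gamma(x)-\gamma(x')|^2K(x,x')^2 .
$$
By Lemma~\ref{lem:BOO} and $K^2=K$, this is the variance of $\sum_x\gamma(x)a_\la(x)$ under $\PP^\theta$. Let $k_h=\sum_xK(x,x+h)^2$, and let
$$
W(\varphi)=\mathcal N(e^{i\varphi x})=\sum_{h\ge1}|1-e^{i\varphi h}|^2k_h .
$$

\begin{prop}\label{prop:W}
With $t=4\theta|\sin(\varphi/2)|$,
\begin{equation}\label{eq:W}
W(\varphi)=\frac1{2\pi}\int_0^{\pi/2}\frac{1-J_0(2t\sin\psi)}{\sin^2\psi}\,d\psi .
\end{equation}
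Consequently there are constants $c,C>0$ such that, for $|\varphi|\le\pi$ and every integer $L\ge1$,
\begin{equation}\label{eq:Wbounds}
c\min(\theta^2\varphi^2,\theta|\varphi|)\le W(\varphi)\le C\theta|\varphi|,\qquad\sum_{h\ge L}k_h\le\frac{C\theta}L .
\end{equation}
\end{prop}

\begin{proof}
We may assume $s\ne0$. Poissonization replaces $\binom nm$ by $\theta^{2m}/m!$, and $\theta^2s=(t/2)^2$. So \eqref{eq:cont} becomes $\EE^\theta\sum_\square e^{i\varphi c_\square}=(1-J_0(t))/s$. By Lemma~\ref{lem:hook},
$$
W(\varphi)=\EE^\theta|Y_\la(\varphi)|^2-|\EE^\theta Y_\la(\varphi)|^2=\frac{1-J_0(t)^2}s-2\,\EE^\theta\sum_\square\cos\varphi h_\square .
$$
We have $J_0(t)^2=\sum_{m\ge0}(-1)^m\binom{2m}m(t/2)^{2m}/m!^2$. Hence the first term cancels the terms of \eqref{eq:hooks} that contain $\binom{2m}m$, and
$$
W(\varphi)=\sum_{m\ge1}(-1)^{m-1}\binom{2m-2}{m-1}\frac{(t/2)^{2m}}{m!^2}.
$$
Inserting $\binom{2m-2}{m-1}=\frac2\pi\int_0^{\pi/2}(2\sin\psi)^{2m-2}d\psi$ gives \eqref{eq:W}.

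For $v\geq0$, the quantity $1-J_0(v)$ lies between two positive multiples of $\min(v^2,1)$. So $W(\varphi)$ lies between two positive multiples of $\min(t^2,t)$, which gives the bounds on $W$. The average of $W$ over $[0,2/L]$ is
$$
2\sum_{h\ge1}k_h\Bigl(1-\frac{\sin(2h/L)}{2h/L}\Bigr)\ge\sum_{h\ge L}k_h,
$$
which gives the last bound.
\end{proof}

Formula \eqref{eq:W} can also be derived from addition formulas for Bessel functions. The upper bounds in \eqref{eq:Wbounds} will evaluate the connection constant, and the lower bound will remove the Poissonization.

\section{The form of the asymptotics}\label{sec:toda}

\subsection{The Toda equation.}
Fix $\xi\in\HH$ and put $\varrho(x)=e^{\xi_x-\xi_{x-1}}$. For $r\in\ZZ/p\ZZ$ let
$$
f_r(\theta)=\log\EE^\theta\prod_{\square\in\la}\varrho(c_\square+r).
$$
Then $f_0=\log F(\cdot,\xi)$, and $f_r$ is the same function for a cyclic shift of $\xi$. Each $f_r$ is smooth and even, with $f_r(0)=0$. The following equation is known \cite{Ok,OS}; we include its short proof.

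\begin{lem}\label{lem:toda}
Put $u_r=\xi_r+f_{r+1}-f_r$. Then $f_r''+f_r'/\theta=4(e^{u_r-u_{r-1}}-1)$ for $\theta>0$.
\end{lem}

\begin{proof}
Let $t=\theta^2$ and $\delta=t\,d/dt$. Put $R(l)=\varrho(1)\cdots\varrho(l)$ and $\mu(t)=\sum_{l\ge0}R(l)t^l/l!^2$. Consider the Hankel determinants $\Delta_N=\det(\delta^{i+j}\mu)_{0\le i,j<N}$. The Cauchy--Binet formula, followed by the Frobenius formula $f_\la/|\la|!=\prod_{i<j}(l_i-l_j)/\prod_il_i!$ with $l_i=\la_i+N-i$, gives
$$
\Delta_N=t^{\binom N2}\,\tau_N\prod_{l=0}^{N-1}R(l),\qquad\tau_N=\sum_{\ell(\la)\le N}t^{|\la|}\Bigl(\frac{f_\la}{|\la|!}\Bigr)^2\prod_{\square\in\la}\varrho(c_\square+N).
$$
The Desnanot--Jacobi identity gives $\delta^2\log\Delta_N=\Delta_{N+1}\Delta_{N-1}/\Delta_N^2$, that is,
$$
\delta^2\log\tau_N=t\,\varrho(N)\,\tau_{N+1}\tau_{N-1}/\tau_N^2 .
$$
As $N\to\infty$ with $N\equiv r$, the entire functions $\tau_N$ converge locally uniformly, and for $t>0$ the limit is $e^{t+f_r}$. The lemma follows, since $\delta=\frac\theta2\frac d{d\theta}$.
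\end{proof}

\subsection{Decay of the energy.}

\begin{prop}\label{prop:shape}
There is a function $\Lambda^*$ on $\HH$ such that, uniformly for $\theta\ge2$ and bounded $\xi\in\HH$,
\begin{align}
\log F(\theta,\xi)&=\theta\Lambda^*(\xi)+O\bigl(|\xi|+|\xi|^2\log\theta\bigr),\label{eq:F1}\\
\partial_\theta\log F(\theta,\xi)&=\Lambda^*(\xi)+O(\theta^{-1/2}).\label{eq:F2}
\end{align}
\end{prop}

\begin{proof}
\emph{The energy.} By Lemma~\ref{lem:toda}, the curve $u(\theta)\in\HH$ satisfies
$$
u''+\frac{u'}\theta=-\nabla U(u),\qquad u(0)=\xi,\quad u'(0)=0,\qquad U(u)=4\sum_r\bigl(e^{u_r-u_{r-1}}-1\bigr).
$$
The differences $u_r-u_{r-1}$ sum to zero. So $U$ is nonnegative and proper on $\HH$, and it is comparable to $|u|^2$ on bounded sets. The energy $E=\frac12|u'|^2+U(u)$ satisfies $E'=-|u'|^2/\theta$. Hence $E$ is non-increasing, $E\le C|\xi|^2$, and $E$ is comparable to $|u|^2+|u'|^2$.

Let $\bar f=\frac1p\sum_rf_r$. We have $(\theta\bar f')'=\theta U/p$ and $(\theta^2E)'=2\theta U$. Therefore
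\begin{equation}\label{eq:fbar}
\bar f'=\frac{\theta E}{2p}.
\end{equation}
Since $E$ is non-increasing, this gives $\theta^2E(\theta)/(4p)\le\bar f(\theta)$. By \eqref{eq:apriori}, $E\le C/\theta$ for $\theta\ge1$.

\emph{A nearly conserved quantity.} Write $U=U_2+U_3+O(|u|^4)$, with $U_k$ homogeneous of degree $k$. Put
$$
V=\theta E+\frac12\langle u,u'\rangle+\frac{|u|^2}{4\theta}.
$$
Then $V=\theta E+O(E)$ for $\theta\geq1$, and
\begin{equation}\label{eq:V}
V'=U-\frac12\langle u,\nabla U\rangle-\frac{|u|^2}{4\theta^2}=-\frac12U_3(u)+O\bigl(E^2+E\theta^{-2}\bigr).
\end{equation}
For $\theta$ larger than a constant, we get $V\ge\theta E/2$ and $|V'|\le C\theta^{-3/2}V$. Gronwall's inequality then yields
\begin{equation}\label{eq:Edecay}
E\le C|\xi|^2/\theta\qquad(\theta\ge1).
\end{equation}

\emph{Removing the cubic term.} Consider the linear flow $u'=v$, $v'=-\nabla U_2(u)$. The mode $\hat u_j$ oscillates with frequency $\omega_j=4\sin(\pi j/p)$, for $0<j<p$. It is the average of the two linear forms $\hat u_j\mp i\hat v_j/\omega_j$, which the flow multiplies by $e^{\pm i\omega_j\theta}$.

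The form $U_3$ is invariant under cyclic shifts. It is thus a combination of products $\hat u_j\hat u_k\hat u_l$ with $j+k+l\in\{p,2p\}$. In both cases $\omega_j,\omega_k,\omega_l$ are proportional to the sines of the angles of a nondegenerate triangle, so $\pm\omega_j\pm\omega_k\pm\omega_l\ne0$. Expand $U_3$ in the linear forms above, divide each monomial by $i$ times its frequency, and take the real part. We obtain a cubic form $T(u,v)$ whose derivative along the linear flow is $U_3$.

Along the true solution, $u''+\nabla U_2(u)=O(E+E^{1/2}/\theta)$. Hence
$$
\frac d{d\theta}T(u,u')=U_3(u)+O\bigl(E^2+E^{3/2}/\theta\bigr).
$$
With \eqref{eq:V} and \eqref{eq:Edecay}, this gives $(V+T/2)'=O(|\xi|^2\theta^{-2})$. So $V+T/2$ has a limit, which we call $2p\Lambda^*(\xi)$, and it approaches this limit within $O(|\xi|^2/\theta)$. Since $V+T/2=\theta E+O(E)$, formula \eqref{eq:fbar} becomes
$$
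\bar f'=\Lambda^*(\xi)+O(|\xi|^2/\theta)\qquad(\theta\ge1).
$$

\emph{Conclusion.} By \eqref{eq:fbar} and \eqref{eq:Edecay}, $\bar f(1)$ and $\Lambda^*(\xi)$ are $O(|\xi|^2)$. Integrating gives $\bar f=\theta\Lambda^*+O(|\xi|^2\log\theta)$ for $\theta\ge2$. Finally, $f_0-\bar f$ is a fixed linear function of $u-\xi$. It is therefore $O(|\xi|)$, and its derivative is $O(\theta^{-1/2})$.
\end{proof}

\section{The connection constant}\label{sec:const}

The differential equation shows that $\Lambda^*$ exists, but does not give its value. We compute it by cutting $\ZZ$ into windows. The error made by the cuts is quadratic in the off-diagonal part of $K$, as in the Szeg\H o-type estimates of Laptev and Safarov \cite{LSa}, and Proposition~\ref{prop:W} controls it.

\begin{prop}\label{prop:const}
We have $\Lambda^*=\Lambda$.
\end{prop}

\begin{proof}
Fix $\xi\in\HH$ and put $g(x)=e^{\xi_x}$. The product of $g$ over a period is $1$.

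\emph{Two perturbation bounds.} For a Hermitian matrix $0\le A\le1$ indexed by a finite interval, let $\Phi(A)=\log\det(1+(g-1)A)$. The matrix $B=1+A^{1/2}(g-1)A^{1/2}$ has the same determinant as $1+(g-1)A$, and $B\ge\min g$. Moreover,
$$
(1+(g-1)A)^{-1}=1-(g-1)A^{1/2}B^{-1}A^{1/2}.
$$
So $X(A)=(1+(g-1)A)^{-1}(g-1)$ has operator norm at most a constant depending only on $\xi$. The first two derivatives of $\Phi$ in a direction $D$ are $\tr(XD)$ and $-\tr(XDXD)$. Hence, for $0\le A,A'\le1$,
\begin{equation}\label{eq:lip}
|\Phi(A)-\Phi(A')|\le C\|A-A'\|_1,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. If $A'$ is a block diagonal part of $A$, then $X(A')$ is block diagonal and $\tr\bigl(X(A')(A-A')\bigr)=0$. In that case
\begin{equation}\label{eq:quad}
|\Phi(A)-\Phi(A')|\le C\|A-A'\|_{\HS}^2 .
\end{equation}

\emph{Cutting into windows.} Let $L$ be a multiple of $p$. For $0\le b<L$, cut $\ZZ$ into the windows $[b+kL,b+(k+1)L)$, $k\in\ZZ$. The points $x$ and $x+h$ lie in different windows for a fraction $\min(h/L,1)$ of the values of $b$. By \eqref{eq:Wbounds}, the sum of $K(x,x')^2$ over pairs in different windows has average
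$$
\frac2L\sum_{j=1}^L\sum_{h\ge j}k_h\le\frac{C\theta\log L}L .
$$
For each $\theta$ choose $b$ for which the sum is at most this average. Let $\theta\to\infty$ along a sequence on which $b$ is constant.

Apply \eqref{eq:trunc} to unions of consecutive windows. The denominator there is $e^{O(1)}$. Writing $K_J$ for the restriction of $K$ to a window $J$, we get from \eqref{eq:quad}
$$
\log F(\theta,\xi)=\sum_J\Phi(K_J)+O\Bigl(1+\frac{\theta\log L}L\Bigr).
$$
On each window $\Phi(0)=\Phi(1)=0$. By \eqref{eq:lip} and \eqref{eq:tails}, the windows that do not meet $[-3\theta,3\theta]$ contribute $o(1)$. Let $\Phi_L(\rho)$ be the value of $\Phi$ at the restriction of $\mathsf S_\rho$ to a window. Lemma~\ref{lem:BOO} and bounded convergence give
\begin{equation}\label{eq:window}
\Lambda^*(\xi)=\frac1L\int_{-3}^3\Phi_L(\rho(u))\,du+O\Bigl(\frac{\log L}L\Bigr).
\end{equation}

\emph{One window.} Choose an odd integer $N$ with $1\le N\le L$ and $|N-\rho L|\le2$. Identify the window with $\ZZ/L\ZZ$. Let $R$ be the projection onto the characters $e^{2\pi ijx/L}$ with $|j|<N/2$. Its kernel is $\sin(\pi Nd/L)/(L\sin(\pi d/L))$, where $d=x-x'$. For $|d|<L$ this differs from $\mathsf S_\rho(x,x')$ by at most $C/(L-|d|)$. Hence, on the window,
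$$
\|R-\mathsf S_\rho\|_{\HS}^2\le C\log L,\qquad\|R-\mathsf S_\rho\|_1\le C\sqrt{L\log L}.
$$

Now $e^{\Phi(R)}$ is the determinant of $g$ compressed to the range of $R$. Put $m=L/p$, and write $N=km+k'$ with $0\le k'<m$. Multiplication by $g$ only couples characters whose indices are congruent modulo $m$. The compressed matrix therefore splits into $k'$ blocks of determinant $D_{k+1}(\xi)$ and $m-k'$ blocks of determinant $D_k(\xi)$.

Let $w$ be the piecewise linear function on $[0,1]$ with $w(k/p)=\log D_k(\xi)$. We have shown that $\Phi(R)=m\,w(N/L)$. By \eqref{eq:lip}, uniformly in $\rho$,
$$
\Phi_L(\rho)=\frac Lp\,w(\rho)+O\bigl(\sqrt{L\log L}\,\bigr).
$$

\emph{The limit.} Let $L\to\infty$ in \eqref{eq:window}. Use $w(0)=w(1)=0$ and substitute $u=2\cos\pi\rho$. This gives
$$
\Lambda^*(\xi)=\frac{2\pi}p\int_0^1w(\rho)\sin\pi\rho\,d\rho .
$$
The coefficient of $\log D_k(\xi)$ in this integral is
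$$
\frac{2\pi}{p^2}\int_{-1}^1(1-|t|)\sin\frac{\pi(k+t)}p\,dt=c_k.\qedhere
$$
\end{proof}

\section{The local limit theorem}\label{sec:llt}

We follow Cram\'er's method: we tilt the measure so that the given core becomes typical, and then apply Fourier inversion to the size and the charge together.

\subsection{Decay of the characteristic function.}
For $g=1$, the first lemma is a standard estimate for determinantal processes.

\begin{lem}\label{lem:det}
Let $g,\gamma$ be functions on $\ZZ$ with $e^{-\beta}\le g\le e^\beta$ and $|\gamma|=1$. Then
$$
|\EE^\theta\Psi_{g\gamma}|\le\EE^\theta\Psi_g\cdot\exp\bigl(-\tfrac12e^{-2\beta}\mathcal N(\gamma)\bigr).
$$
\end{lem}

\begin{proof}
By \eqref{eq:trunc} and Fatou's lemma, we may assume that $g=\gamma=1$ outside a finite set. Let $\mathcal E$ be the range of $K$, and let $T_g=KgK$, acting on $\mathcal E$. Then $\det(1+(g-1)K)=\det T_g$, and similarly for $g\gamma$. The map $R=g^{1/2}T_g^{-1/2}$ is an isometry from $\mathcal E$ onto $g^{1/2}\mathcal E$. The operator $B=(1-RR^*)\gamma R$ has finite rank and norm at most $1$, and
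$$
\Bigl|\frac{\EE^\theta\Psi_{g\gamma}}{\EE^\theta\Psi_g}\Bigr|^2=|\det R^*\gamma R|^2=\det(1-B^*B)\le e^{-\|B\|_{\HS}^2}.
$$
For $v\in\mathcal E$,
$$
\|BT_g^{1/2}v\|=\dist(g^{1/2}\gamma v,\,g^{1/2}\mathcal E)\ge e^{-\beta/2}\dist(\gamma v,\mathcal E).
$$
Square this, sum over an orthonormal basis of $\mathcal E$, and use $\|T_g\|\le e^\beta$. We obtain
$$
\|B\|_{\HS}^2\ge e^{-2\beta}\|(1-K)\gamma K\|_{\HS}^2=e^{-2\beta}\mathcal N(\gamma).\qedhere
$$
\end{proof}

Every $\alpha\in\RR^{\ZZ/p\ZZ}$ can be written uniquely as $\alpha_r=\varphi+\eta_r-\eta_{r-1}$, with $\varphi\in\RR$ and $\eta\in\HH$. The map $(\varphi,\eta)\mapsto\alpha$ has Jacobian $\sqrt p\,\prod_{j=1}^{p-1}|1-\zeta^j|=p^{3/2}$. Moreover,
\begin{equation}\label{eq:alpha}
\sum_r\alpha_rN_r(\la)=\varphi|\la|+\langle\eta,\nu(\la)\rangle .
\end{equation}
By \eqref{eq:a}, the exponential of $i$ times \eqref{eq:alpha} is $\Psi_\gamma(\la)$, where $\gamma(x)=e^{i\varphi x+i\eta_x}$.

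\begin{lem}\label{lem:lower}
For $\theta$ large enough and all $\alpha\in[-\pi,\pi]^p$,
$$
\mathcal N(\gamma)\ge c\bigl(\theta|\eta|^2+\min(\theta^2\varphi^2,\theta|\varphi|)\bigr).
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:BOO} and Fatou's lemma, $\sum_{x\equiv r}K(x-1,x)^2\ge c\theta$ for each $r$ and all large $\theta$. Since $\gamma(x)/\gamma(x-1)=e^{i\alpha_x}$, the pairs of neighbours alone give
$$
\mathcal N(\gamma)\ge c\theta|\alpha|^2\ge c'\theta|\eta|^2.
$$
By \eqref{eq:Wbounds} with $L=1$, it follows that $\mathcal N(e^{i\eta_x})\le C\theta|\eta|^2\le C'\mathcal N(\gamma)$. Next,
$$
|e^{i\varphi x}-e^{i\varphi x'}|\le|\gamma(x)-\gamma(x')|+|e^{i\eta_x}-e^{i\eta_{x'}}|.
$$
Hence $W(\varphi)\le2\mathcal N(\gamma)+2\mathcal N(e^{i\eta_x})\le C\mathcal N(\gamma)$. As $|\varphi|\le\pi$, the lower bound in \eqref{eq:Wbounds} completes the proof.
\end{proof}

\subsection{Regularity of the remainder.}

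\begin{lem}\label{lem:grad}
Let $\mathcal R(\theta,\xi)=\log F(\theta,\xi)-\theta\Lambda(\xi)$. Then $\nabla_\xi\mathcal R=O(\theta^{1/3}\log\theta)$, uniformly for $\theta\geq2$ and bounded $\xi\in\HH$.
\end{lem}

\begin{proof}
Let $b\in\HH$ be a unit vector. For complex $z$ with $|z|<\pi/2$, the function $g(x)=e^{\xi_x+zb_x}$ has positive real part. So $Kg_MK$ is invertible on the range of $K$, and the determinants in \eqref{eq:trunc} do not vanish. The convergence in \eqref{eq:trunc} is locally uniform in $z$. By Hurwitz's theorem, $F(\theta,\xi+zb)\ne0$ on this disc.

On the same disc, $|F(\theta,\xi+zb)|\le F(\theta,\xi+b\operatorname{Re}z)\le e^{C\theta}$. Also $F(\theta,\xi)\ge e^{-C\theta}$, by Propositions~\ref{prop:shape} and~\ref{prop:const}. The Borel--Carath\'eodory inequality gives $\partial_b^3\log F=O(\theta)$, hence $\partial_b^3\mathcal R=O(\theta)$.

The same two propositions give $\mathcal R=O(\log\theta)$. With $\varepsilon=\theta^{-1/3}$, Taylor's formula yields
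$$
\partial_b\mathcal R(\theta,\xi)=\frac{\mathcal R(\theta,\xi+\varepsilon b)-\mathcal R(\theta,\xi-\varepsilon b)}{2\varepsilon}+O(\theta\varepsilon^2)=O(\theta^{1/3}\log\theta).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{mth:main}.}
Put $\theta=\sqrt n$ and $\nu=\nu(\kappa)=\theta y$. For $\xi\in\HH$, define the tilted measure
$$
\mathbb Q(\la)=\PP^\theta(\la)\,e^{\langle\xi,\nu(\la)\rangle}/F(\theta,\xi).
$$
Conditionally on $|\la|=n$, the measure $\PP^\theta$ is $\PP_n$. Since $\PP^\theta(|\la|=n)\sim1/(\sqrt{2\pi}\,\theta)$,
\begin{equation}\label{eq:tilt}
\PP_n(\core(\la)=\kappa)=(1+o(1))\sqrt{2\pi}\,\theta\,F(\theta,\xi)\,e^{-\langle\xi,\nu\rangle}\,\mathbb Q\bigl(|\la|=n,\ \nu(\la)=\nu\bigr).
\end{equation}

\emph{The upper bound.} Bound the last factor by $1$ and use \eqref{eq:F1}. For all $\kappa$, and uniformly for bounded $\xi$,
\begin{equation}\label{eq:chernoff}
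\log\PP_n(\core(\la)=\kappa)\le-\sqrt n\,\bigl(\langle\xi,y\rangle-\Lambda(\xi)\bigr)+O(\log n).
\end{equation}
Since $I=+\infty$ outside $\overline\Pi$, this proves part (b).

\emph{The tilted central limit theorem.} Now let $y$ stay in a compact subset of $\Pi$, and take $\xi=\xi(y)$. To prove a uniform statement it suffices to treat sequences along which $\xi$ converges, say to $\xi_\infty$. Put
$$
X=\frac{|\la|-n}\theta,\qquad Z=\frac{\nu(\la)-\nu}{\sqrt\theta}.
$$
Fix $v\in\RR$ and $b\in\HH$. Let $\theta'=\theta e^{v/(2\theta)}$ and $\xi'=\xi+b/\sqrt\theta$. From the definition of $\PP^\theta$,
$$
\log\EE_{\mathbb Q}\,e^{vX+\langle b,Z\rangle}=\bigl(\theta'^2-\theta^2-v\theta\bigr)+\log\frac{F(\theta',\xi')}{F(\theta,\xi')}+\Bigl(\log\frac{F(\theta,\xi')}{F(\theta,\xi)}-\sqrt\theta\,\langle b,y\rangle\Bigr).
$$
The first term tends to $v^2/2$. Since $\theta'-\theta\to v/2$, the second tends to $v\Lambda(\xi_\infty)/2$, by \eqref{eq:F2}. By Lemma~\ref{lem:grad} and $\nabla\Lambda(\xi)=y$, the third tends to $\frac12\langle b,\Lambda''(\xi_\infty)b\rangle$.

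The moment generating functions thus converge everywhere. Hence, under $\mathbb Q$, the pair $(X,Z)$ converges in law to a pair of independent Gaussians. The first has mean $\Lambda(\xi_\infty)/2$ and variance $1$. The second is centered with covariance $\Lambda''(\xi_\infty)$.

\emph{Fourier inversion.} By \eqref{eq:size}, $n\equiv\sum_rr\nu_r\pmod p$. So there is a unique \emph{integer} vector $(n_r)$ with $\sum_rn_r=n$ and $n_r-n_{r+1}=\nu_r$. The event in \eqref{eq:tilt} is the event that $N_r(\la)=n_r$ for all $r$. Apply Fourier inversion on $\ZZ^p$, use \eqref{eq:alpha}, and substitute $\varphi=v/\theta$ and $\eta=b/\sqrt\theta$. We get
$$
\mathbb Q\bigl(|\la|=n,\ \nu(\la)=\nu\bigr)=\frac{p^{3/2}}{(2\pi)^p\,\theta^{(p+1)/2}}\iint\EE_{\mathbb Q}\,e^{ivX+i\langle b,Z\rangle}\,dv\,db .
$$
The domain of integration is the image of $[-\pi,\pi]^p$, and it exhausts $\RR\times\HH$ as $n\to\infty$. By Lemmas~\ref{lem:det} and~\ref{lem:lower}, the integrand is bounded in modulus by
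$$
\exp\bigl(-c|b|^2-c\min(v^2,|v|)\bigr),
$$
which is integrable. By dominated convergence, the integral tends to $(2\pi)^p$ times the density of the limiting Gaussian pair at the origin. Inserting this in \eqref{eq:tilt}, we obtain
\begin{equation}\label{eq:sharp}
\PP_n(\core(\la)=\kappa)=(1+o(1))\,\frac{p^{3/2}\,e^{-\Lambda(\xi)^2/8}}{(2\pi\sqrt n)^{(p-1)/2}\sqrt{\det\Lambda''(\xi)}}\;F(\sqrt n,\xi)\,e^{-\langle\xi,\nu\rangle},
\end{equation}
uniformly for $y$ in compact subsets of $\Pi$.

\emph{Conclusion.} On such a set $|\xi|\le C|y|$. By Propositions~\ref{prop:shape} and~\ref{prop:const},
$$
F(\sqrt n,\xi)\,e^{-\langle\xi,\nu\rangle}=\exp\bigl(-\sqrt n\,I(y)+O(|y|+|y|^2\log n)\bigr).
$$
Replacing $\xi$ by $0$ in the fraction in \eqref{eq:sharp} costs a factor $e^{O(|y|)}$. By Lemma~\ref{lem:Lambda}(a), the fraction then equals $2^{1-p}p^{(p+1)/2}n^{-(p-1)/4}$. Finally, $|y|\le|y|^2\log n+1/\log n$, and $|y|^2\le C(|\kappa|+1)/n$ by \eqref{eq:size}. This proves \eqref{eq:main}.\qed

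\subsection{Proof of Theorem~\ref{mth:core}.}
The vectors $\nu\in\HH\cap\ZZ^p$ with $\sum_rr\nu_r\equiv n\pmod p$ form a coset of a lattice of covolume $p^{3/2}$ in $\HH$. Let $\phi$ be the density of $G$. By \eqref{eq:main}, \eqref{eq:Iquad} and Lemma~\ref{lem:Lambda}(a), for $\nu$ in this coset with $|\nu|=O(n^{1/4})$,
$$
\PP_n(\nu(\la)=\nu)=(1+o(1))\,p^{3/2}\,n^{-(p-1)/4}\,\phi(n^{-1/4}\nu).
$$
Summing over $\nu$ gives the convergence in law in (a).

For the moments, fix a small $\delta>0$. If $|\nu|\le\delta\sqrt n$, then \eqref{eq:main} and \eqref{eq:Iquad} give, for large $n$,
$$
\PP_n(\nu(\la)=\nu)\le Cn^{-(p-1)/4}\exp\bigl(-c|\nu|^2/\sqrt n\bigr).
$$
If $|\nu|>\delta\sqrt n$, apply \eqref{eq:chernoff} with $\xi=\varepsilon y/|y|$ and a small fixed $\varepsilon>0$. Since $\Lambda(\xi)=O(\varepsilon^2)$, the probability is at most $e^{-c\sqrt n}$. By \eqref{eq:size}, the charges of the partitions of $n$ satisfy $|\nu|\le C\sqrt n$, so there are only polynomially many of them. Hence all moments of $n^{-1/4}\nu(\la)$ are bounded, and (a) follows.

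By \eqref{eq:size}, $|\core(\la)|/\sqrt n$ converges to $\frac p2|G|^2$, in law and with all moments. Diagonalizing the covariance of $G$ gives the limit in (b). Its mean and variance follow from $\sum_j\sin\frac{\pi j}p=\cot\frac\pi{2p}$ and $\sum_j\sin^2\frac{\pi j}p=\frac p2$. Part (c) follows from (a) and \eqref{eq:profile}.\qed

\section{Discussion and future work}\label{sec:disc}

\subsection{Cores of size proportional to $n$.}
For these cores, \eqref{eq:main} determines the dimension only up to a factor $n^{O(1)}$. Formula \eqref{eq:sharp}, however, has relative error $o(1)$ on every compact subset of $\Pi$. So the missing factor is entirely a question about the Toda equation of Lemma~\ref{lem:toda}. The results of \cite{ILT} for $p=2$ suggest that $F(\theta,\xi)\sim A(\xi)\,\theta^{\mu(\xi)}e^{\theta\Lambda(\xi)}$, with explicit functions $A$ and $\mu$. We have not proved this. We also do not treat the case where $y$ approaches the boundary of $\Pi$.

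\subsection{Large $p$.}
Theorem~\ref{mth:exact} holds for all $n$ and $p$, but Theorems~\ref{mth:main} and~\ref{mth:core} assume that $p$ is fixed. The largest hook length of a Plancherel random partition is close to $4\sqrt n$, so the core remains a proper part of $\la$ until $p$ reaches that size. It would be interesting to have a version of \eqref{eq:main} for $p$ growing with $n$.

\end{document}
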